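\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Likelihood inference for cointegrated Hilbertian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Johansen's reduced rank procedure to time series in an arbitrary real separable Hilbert space. No dimension reduction is involved: we only add multiples of the identity to the three sample moment operators. For I(1) autoregressions with finitely many stochastic trends, the trace statistic has Johansen's limit distribution, the estimated attractor space has a mixed Gaussian limit at rate $T$, and Wald statistics are asymptotically $\chi^2$. This holds for every regularization parameter that is bounded away from zero and of smaller order than $T$. Two moments suffice, and no compactness, smoothness or eigenvalue conditions are imposed. Under Gaussianity the estimator attains the local asymptotic minimax bound. A version with geometrically weighted lags covers general, possibly noninvertible, linear processes. The same eigenvalue problem consistently estimates the attractor space when there are infinitely many trends.
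\end{abstract}

\section{Introduction}

The representation theorem for cointegrated vector autoregressions owes much of its standing to the statistical method that Johansen (1988, 1991) built upon it. The method consists of one eigenvalue problem, that of the canonical correlations between the differences and the lagged levels of a time series. The smallest eigenvalues give a likelihood ratio test for the number of stochastic trends, with a limit distribution free of nuisance parameters. The eigenvectors give an estimator of the cointegrating space that converges at rate $T$, is efficient in the sense of Phillips (1991), and supports $\chi^2$ tests.

For time series of functions, the representation half of this theory is well developed. Beare, Seo and Seo (2017), Beare and Seo (2020) and Franchi and Paruolo (2020) established it in Hilbert space, and Seo (2023) and Howlett et al.\ (2025) in Banach space. Beare and Seo named the development of statistical procedures as a priority. They also drew attention to noncompact autoregressive operators, under which there may be infinitely many trends.

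The statistical half has gone a different way, because Johansen's eigenvalue problem degenerates in infinite dimensions. If the observations are linearly independent, every sample canonical correlation equals one. Chang, Kim and Park (2016) and Nielsen, Seo and Seong (2023a,b) therefore project the series on a subspace of fixed dimension and use variance ratio tests. Nielsen et al.\ (2023b) explain that Johansen's test is generally invalid for such a projection, which destroys the autoregressive structure. Seo (2024) corrects principal components with kernel estimates of long-run covariances, and obtains a mixed Gaussian estimator and stationarity tests. All of these papers assume finitely many trends. Unpublished work of Hu and Park (2016) and Chang, Hu and Park (2016) studies functional autoregressions with unit roots, the latter with a finite dimensional cointegrating space. The high dimensional theory of Onatski and Wang (2018) and Bykhovskaya and Gorin (2022) concerns vectors of dimension less than $T$ with few cointegrating relations. We know of no Hilbert space counterpart to Johansen's test, and of no efficiency bound in this setting.

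Here we show that Johansen's method carries over intact. Add $2\lambda\mathrm I$, $-\lambda\mathrm I$ and $\lambda\mathrm I$ to the sums of products of differences with differences, differences with levels, and levels with levels. The resulting eigenvalue problem yields the trace test with its usual critical values (Theorem \ref{test}), and a mixed Gaussian estimator with $\chi^2$ tests (Theorem \ref{est}). The estimator is efficient (Theorem \ref{eff}). For autoregressions, any $\lambda$ between a constant and $o(T)$ will do, whatever the smoothness of the data or the spectrum of the innovation covariance. The procedure needs no projection dimension and no long-run covariance estimate. With geometrically weighted lags it needs no lag order either, and for larger $\lambda$ it covers the whole class of processes studied by Nielsen et al.\ (2023b). Finally, it recovers the attractor space with no restriction on the dimension of that space or of its complement (Theorem \ref{inf}).

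The proofs never estimate an autoregressive operator. They rest on an exact identity: up to boundary terms, the symmetric part of the cross moment operator is minus one half of the moment operator of the differences. Our regularization preserves this identity. The cross moment operator is then coercive on the cointegrating space, and the infinite dimensional part of the problem can be eliminated by the Lax-Milgram lemma.

Several ingredients come from elsewhere. Regularized functional canonical correlations go back to Leurgans, Moyeed and Silverman (1993), and our added terms resemble the dummy observations of Bayesian vector autoregression. Tsitsiklis and Van Roy (1997) used a population form of the coercivity property to analyze temporal difference learning. We use the martingale decomposition of Phillips and Solo (1992). In finite dimensions, Saikkonen and Luukkonen (1997) extended Johansen's test to infinite order autoregressions by letting the lag order grow.

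Section 2 describes the model and the procedure. Section 3 treats finitely many trends, Section 4 drops that restriction, and Section 5 lists some open questions. All proofs are in Appendix A.

\section{Preliminaries}

Let $\mathcal H$ be a real separable Hilbert space, complexified when we discuss spectra. We write $x\otimes y$ for the operator $v\mapsto\langle y,v\rangle x$, $A^+$ for a Moore-Penrose inverse, $\mathrm P_V$ for orthogonal projection on $V$, and $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert-Schmidt norm. Unmarked sums run over $t=1,\dots,T$. For a sequence $y_0,\dots,y_T$ we put $\tilde y_t=y_t-T^{-1}\sum y_{t-1}$.

Let $(\varepsilon_t,t\in\mathbb Z)$ be iid and centered in $\mathcal H$, with $E\|\varepsilon_t\|^2<\infty$ and covariance operator $\Sigma$. Define $\mathcal E_t$ by $\mathcal E_0=0$ and $\Delta\mathcal E_t=\varepsilon_t$.

\begin{assumption}\label{a1}
For $t\ge0$,
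\[
X_t=X_*+C\mathcal E_t+\nu_t+\tau_t,\qquad \nu_t=\sum_{k\ge0}N_k\varepsilon_{t-k}.
\]
Here $C$ and the $N_k$ are bounded operators, the series converges in mean square, $X_*$ is any random element, and $\sum_{t\ge0}\|\tau_t\|<\infty$ almost surely.
\end{assumption}

The attractor space $\mathcal A$ is the closure of $\ran C\Sigma C^*$, and $s=\dim\mathcal A$ is the number of stochastic trends. The cointegrating space is $\mathcal A^\perp$. We put $\mathrm P=\mathrm P_{\mathcal A^\perp}$, and $X_t^\circ=C\mathcal E_t+\nu_t$ for $t\in\mathbb Z$.

\begin{remark}\label{ar}
Let $\Phi(z)=\mathrm I-\sum_{j=1}^pz^j\Phi_j$ have bounded coefficients, and suppose that
\begin{equation}\label{pole}
\Phi(z)^{-1}=(1-z)^{-1}C+\sum_{k\ge0}N_kz^k,
\end{equation}
where the series has radius of convergence greater than one. This is the simple pole condition of Beare and Seo (2020), with $C=0$ allowed. If $\Phi(L)X_t=\varepsilon_t$ for $t\ge1$, then $\sum_{t\ge1}X_tz^t=\Phi(z)^{-1}(\sum_{t\ge1}\varepsilon_tz^t+q(z))$ for a polynomial $q$ determined by the initial values. Assumption \ref{a1} follows, whatever those values are. Compactness of the $\Phi_j$ gives $s<\infty$, but we do not assume it.
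\end{remark}

We stack the observations in one of two ways. The \emph{finite stack} is $Y_t=(X_t,\dots,X_{t-p+1})$ in $\mathcal K=\mathcal H^p$. The \emph{geometric stack} is $Y_t=(\theta^jX_{t-j})_{j\ge0}$ in $\mathcal K=\ell^2(\mathcal H)$, for a fixed $\theta\in(0,1)$. We observe $X_0,\dots,X_T$ and possibly a fixed number of earlier values. Missing lags are replaced by the first observation. Let $\iota:\mathcal H\to\mathcal K$ be the embedding in the first coordinate.

Put $R_{0t}=\Delta Y_t-(Y_T-Y_0)/T$ and $R_{1t}=\tilde Y_{t-1}$. For $\lambda>0$ define
\begin{equation}\label{M}
\begin{gathered}
M_{00}=\sum R_{0t}\otimes R_{0t}+2\lambda\mathrm I,\qquad M_{11}=\sum R_{1t}\otimes R_{1t}+\lambda\mathrm I,\\
M_{01}=M_{10}^*=\sum R_{0t}\otimes R_{1t}-\lambda\mathrm I.
\end{gathered}
\end{equation}
These operators are multiples of the identity off the span of the $R_{it}$, so a finite matrix computation gives the singular value decomposition of $M_{00}^{-1/2}M_{01}M_{11}^{-1/2}$. It yields numbers $\mu_i\in[0,1)$, an $M_{00}$-orthonormal basis $(a_i)$ and an $M_{11}$-orthonormal basis $(v_i)$ with
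\[
M_{01}v_i=\sqrt{\mu_i}\,M_{00}a_i,\qquad M_{10}a_i=\sqrt{\mu_i}\,M_{11}v_i.
\]
All but finitely many $\mu_i$ equal $1/2$. We list those below $1/2$ first, in increasing order. The order of the rest does not affect our results. The trace statistic for $s_0$ trends, and the estimated attractor directions, are
\[
Q(s_0)=-T\sum_{i\le s_0}\log(1-\mu_i),\qquad \hat x_i=\iota^*M_{11}v_i.
\]

\begin{remark}
Take $\mathcal H=\mathbb R^n$, the finite stack with observed lags, and $\lambda=0$, and put all the $\mu_i$ in increasing order. The lagged differences common to $R_{0t}$ and $R_{1t}$ produce $n(p-1)$ unit correlations. The other $n$ eigenvalues are Johansen's, for the model with an unrestricted constant. For $\lambda>0$, $Q(s_0)$ is the Gaussian likelihood ratio statistic for the first order autoregression of $Y_t$ with coefficient $F$, once $\lambda(\mathrm I+FF^*)$ is added to the residual sum of squares. Ordinary ridge regularization, which leaves $M_{01}$ alone, would not do: every direction orthogonal to the data would have zero correlation and look like a trend.
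\end{remark}

\section{Finitely many stochastic trends}

In this section $s<\infty$, and we impose the following condition.

\begin{assumption}\label{a2}
The parameter $\lambda$, which may depend on the data, satisfies $1/\lambda=O_p(1)$ and $\lambda/T\to_p0$. One of the following holds.
\begin{itemize}
\item[(a)] Up to an additive constant, $X_t$ is an autoregression as in Remark \ref{ar}, and the finite stack of length $p$ is used.
\item[(b)] The geometric stack is used, and each $\langle x,\varepsilon_t\rangle$ lies in the mean square closure of the span of $\{\langle y,\Delta X_j^\circ\rangle:y\in\mathcal H,\ j\le t\}$.
\item[(c)] The geometric stack is used, $E\|\varepsilon_t\|^4<\infty$, $\sum_k\|N_k\|<\infty$ and $\sqrt T/\lambda=O_p(1)$.
\end{itemize}
\end{assumption}

Choose an injective $B:\mathbb R^s\to\mathcal H$ with $BB^*=C\Sigma C^*$. Then $\eta_t=B^+C\varepsilon_t$ has identity covariance, and the common trends are $S_t=B^+C\mathcal E_t$. Let $W$ be standard Brownian motion in $\mathbb R^s$, and $\tilde W=W-\int W$, with integrals taken over $[0,1]$. If the trends were observed, we could compute the eigenvalues $\mu_1^*\le\dots\le\mu_s^*$ of
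\[
T^{-1}\Big(\sum\tilde S_{t-1}\tilde S_{t-1}'\Big)^{-1}\Big(\sum\tilde S_{t-1}\eta_t'\Big)\Big(\sum\eta_t\tilde S_{t-1}'\Big).
\]
Our first result shows that the eigenvalue problem finds them.

\begin{thm}\label{test}
Suppose that Assumptions \ref{a1} and \ref{a2} hold and $s<\infty$. Then
\[
T(\mu_i-\mu_i^*)\to_p0\quad(i\le s),\qquad \frac T\lambda\inf_{i>s}\mu_i\to_p\infty.
\]
Consequently $Q(s_0)\to_p\infty$ for $s<s_0\le\dim\mathcal K$, and
\[
Q(s)\to_d\tr\Big\{\int \mathrm dW\,\tilde W'\Big(\int\tilde W\tilde W'\Big)^{-1}\int\tilde W\,\mathrm dW'\Big\}.
\]
\end{thm}

\begin{remark}
The limit is Johansen's, for a fitted constant and no drift. The equivalence with the $\mu_i^*$ persists under contiguous alternatives, so the test has the local power of the trace test applied to the unobserved trends.
\end{remark}

\begin{remark}
In cases (a) and (b) one may take $\lambda=T^{-1}\sum\|\Delta X_t\|^2$, provided $\Delta X_t^\circ\ne0$. This makes the test scale invariant. The condition $\lambda/T\to_p0$ cannot be dropped. For a standard scalar random walk with $p=1$ and $\lambda=cT$, the limit of $Q(1)$ is $(\int\tilde W\mathrm dW-c)^2/\{(1+2c)\int\tilde W^2\}$.
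\end{remark}

\begin{remark}
Case (b) includes the autoregressions of Remark \ref{ar}, with $p$ unknown. It also permits moving average roots on the unit circle, and stationary long memory in $\nu_t$. Case (c) requires no form of invertibility.
\end{remark}

We turn to estimation, assuming that $\sum_kk\|N_k\|<\infty$. This is automatic in case (a). Put
\[
N=\sum_kN_k,\quad \kappa_t=\mathrm PN\varepsilon_t,\quad \Xi=E\,\kappa_t\otimes\eta_t,\quad \xi_t=\kappa_t-\Xi\eta_t.
\]
Let $\Omega$ be the covariance operator of $\xi_t$. Let $W_\xi$ be a Brownian motion in $\mathcal A^\perp$ with covariance $\Omega$, independent of $W$, and define
\[
\mathbb L=\Big(\int \mathrm dW_\xi\otimes\tilde W\Big)\Big(\int\tilde W\tilde W'\Big)^{-1}.
\]
To test whether given $b_1,\dots,b_q\in\mathcal H$ are cointegrating vectors, put $c_i=(\langle b_j,\hat x_i\rangle)_{j\le q}$ and
\[
\hat\Omega=T^{-1}\sum_{i>s}(\mu_i^{-1}-1)c_ic_i',\qquad \mathcal T=\sum_{i\le s}c_i'\hat\Omega^{-1}c_i,
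\]
with $\mathcal T=\infty$ if $\hat\Omega$ is singular.

\begin{thm}\label{est}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, $1\le s<\infty$ and $\sum_kk\|N_k\|<\infty$.
\begin{itemize}
\item[(1)] With probability tending to one, there is a unique operator $\hat B$ from $\mathbb R^s$ onto the span of $\hat x_1,\dots,\hat x_s$ with $\mathrm P_{\mathcal A}\hat B=B$. In Hilbert-Schmidt norm,
\begin{equation}\label{exp}
T(\hat B-B)=T\Big(\sum\xi_t\otimes\tilde S_{t-1}\Big)\Big(\sum\tilde S_{t-1}\tilde S_{t-1}'\Big)^{-1}+o_p(1)\to_d\mathbb L.
\end{equation}
\item[(2)] If all $b_j\in\mathcal A^\perp$ and the matrix $(\langle b_j,\Omega b_k\rangle)$ is nonsingular, then $\mathcal T\to_d\chi^2_{qs}$. If some $b_j\notin\mathcal A^\perp$, then $\mathcal T\to_p\infty$.
\end{itemize}
\end{thm}

\begin{remark}
The operator $\hat B$ is just a normalized basis for the estimated space, which is itself computed from the data. The limit $\mathbb L$ has the form obtained by Seo (2024) with kernel corrections. If $\lambda\to_p\infty$, Theorem \ref{test} shows that the number of $\mu_i$ not exceeding $\lambda/T$ is consistent for $s$, and so may be used in its place.
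\end{remark}

Can any estimator do better? Consider case (a) with Gaussian innovations, injective $\Sigma$ and fixed initial values. Let $\mathcal F_n$ be spanned by the $n$ leading eigenvectors of $\Omega$ in $\mathcal A^\perp$, or by all of them if there are fewer. For $\Theta:\mathbb R^s\to\mathcal F_n$ and $\vartheta\in\mathcal F_n$, let $E_{\Theta,\vartheta}$ denote expectation under
\begin{equation}\label{local}
\Phi(L)X_t=\varepsilon_t+\Phi(1)\big(T^{-1}\Theta B^+X_{t-1}+T^{-1/2}\vartheta\big).
\end{equation}
For large $T$ this is again a model of type (a), and its attractor space is the range of $B_\Theta=B+\Theta/T$.

\begin{thm}\label{eff}
In this setting let $1\le s<\infty$, and let $\ell$ be bounded, continuous and nondecreasing on $[0,\infty)$. Every sequence of estimators $\bar B$, even one that uses $\Phi$ and $\Sigma$, satisfies
\[
\sup_{n,c}\ \liminf_{T\to\infty}\ \sup_{\|\Theta\|+\|\vartheta\|\le c}E_{\Theta,\vartheta}\,\ell\big(T\|\bar B-B_\Theta\|_{\mathrm{HS}}\big)\ \ge\ E\,\ell(\|\mathbb L\|_{\mathrm{HS}}).
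\]
For $\bar B=\hat B$, the inner supremum converges to the right-hand side for every $n$ and $c$.
\end{thm}

\begin{example}
Let $\mathcal H=\mathbb R$ and $\Delta X_t=\varepsilon_t+\varepsilon_{t-1}$. The moving average polynomial vanishes at $-1$, so there is no autoregressive representation with summable coefficients. Case (b) holds nonetheless, because $1+z$ has no zero inside the unit circle. With $\lambda=1$, $Q(1)$ converges to the square of the Dickey-Fuller $t$ limit.
\end{example}

\begin{example}
Let $\Phi(z)^{-1}$ instead have a pole of order $d\ge2$ at one, with leading coefficient of finite rank. Applying the argument of Remark \ref{ar} to $(1-z)^{d-1}\Phi(z)^{-1}$ shows that $\Delta^{d-1}X_t$ satisfies Assumption \ref{a1}. It is overdifferenced, but case (b) holds. Indeed $\Delta^d\varepsilon_t$ is a finite filter of its stationary differences, and any centered stationary ergodic $y_t$ is the mean square limit of $n^{-1}\sum_{i=1}^n(y_t-y_{t-i})$. Theorems \ref{test} and \ref{est} therefore give inference on the number and location of the I($d$) trends. For $d=2$ and injective $\Sigma$, these trends span the space $\beta_2^\perp$ of Beare and Seo (2020).
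\end{example}

\section{Arbitrarily many stochastic trends}

We now allow $s=\infty$. Define
\[
\hat s=\#\{i:\mu_i\le\lambda/T\},\qquad \hat{\mathcal A}=\operatorname{span}\{\hat x_i:\mu_i\le\lambda/T\}.
\]

\begin{thm}\label{inf}
Suppose that Assumption \ref{a1} holds, that $\sqrt T/\lambda\to_p0$ and $\lambda/T\to_p0$, and that either stack is used. Then $\hat s\to_ps$ in $\{0,1,\dots,\infty\}$. Moreover,
\[
\|\mathrm P_{\mathcal A^\perp}\mathrm P_{\hat{\mathcal A}}\|\to_p0,\qquad\text{and}\qquad \mathrm P_{\hat{\mathcal A}}x\to_p\mathrm P_{\mathcal A}x\quad\text{for every }x\in\mathcal H.
\]
\end{thm}

\begin{remark}
Assumption \ref{a2} is not needed here. When $s=\infty$, the projection $\mathrm P_{\hat{\mathcal A}}$ has finite rank and cannot converge in operator norm. The theorem says that the estimated directions are uniformly close to $\mathcal A$, and that they eventually approximate each of its elements. A single choice such as $\lambda=T^{2/3}$ is admissible in all four theorems.
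\end{remark}

\begin{example}
Let $X_t=\Phi_1X_{t-1}+\varepsilon_t$, where $\Sigma$ is injective and $\Phi_1$ is a projection whose range and kernel are both infinite dimensional. There are infinitely many trends and infinitely many cointegrating relations. Theorem \ref{inf} applies, with $\mathcal A=\ran\Phi_1$.
\end{example}

\section{Concluding remarks}

Johansen's test and estimator survive the passage to Hilbert space with their limit distributions and efficiency unchanged. Several questions remain. Our results are asymptotic and pointwise in the model, and we offer no finite sample evidence on the choice of $\lambda$. We have not shown that the lower bounds on $\lambda$ are necessary. We allow an arbitrary level but no deterministic trend. When $s=\infty$ we prove consistency only, leaving rates and distribution theory open.

\appendix
\section{Mathematical appendix}

\subsection{Two results from the literature}

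Donsker's theorem and the convergence of stochastic integrals against iid square integrable sums (Kurtz and Protter, 1991, Theorem 2.2) give, jointly,
\begin{equation}\label{fclt}
\begin{gathered}
T^{-2}\sum\tilde S_{t-1}\tilde S_{t-1}'\to_d\int\tilde W\tilde W',\qquad T^{-1}\sum\eta_t\tilde S_{t-1}'\to_d\int\mathrm dW\,\tilde W',\\
T^{-1}\sum\xi_t\otimes\tilde S_{t-1}\to_d\int\mathrm dW_\xi\otimes\tilde W.
\end{gathered}
\end{equation}
The uncentered versions and the sample means converge jointly with these, and the first limit is almost surely positive definite. The third convergence is obtained first for finitely many coordinates of $\xi_t$. It extends to the Hilbert-Schmidt norm because, for an orthogonal projection $K$, replacing $\xi_t$ by $K\xi_t$ gives a term of order $O_p((E\|K\xi_0\|^2)^{1/2})$, uniformly in $K$ and $T$.

We also use the minimax theorem for locally asymptotically mixed normal models (Jeganathan, 1982; Le Cam and Yang, 2000, ch.\ 6). Suppose the log likelihood ratio of $h\in\mathbb R^k$ to $0$ is $h'\delta_T-h'\mathcal J_Th/2$. Suppose that under $0$ we have $(\delta_T,\mathcal J_T)\to_d(\mathcal J^{1/2}\mathsf N,\mathcal J)$, with $\mathcal J$ positive definite and independent of the standard normal vector $\mathsf N$. Then bounded sequences of parameters are contiguous to $0$. Moreover, for all estimators $\hat h$ and every bounded, continuous, symmetric, quasiconvex loss $w$,
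\[
\sup_c\liminf_T\sup_{|h|\le c}E_hw(\hat h-h)\ge Ew(\mathcal J^{-1/2}\mathsf N).
\]

\subsection{Notation and two lemmas}

Write $m_{ij}(a,v)=\langle a,M_{ij}v\rangle$ and $\|v\|_i^2=m_{ii}(v,v)$. For an operator $A$ into $\mathcal K$, put $\|A\|_i=\|M_{ii}^{1/2}A\|$. Define
\[
\|v\|_*=\sup_{a\ne0}\frac{m_{01}(a,v)}{\|a\|_0},\qquad\text{so that}\qquad\|v\|_*^2=\sum_i\mu_i\,m_{11}(v,v_i)^2.
\]
We often use $2\lambda\|v\|^2\le\|v\|_0^2$. A bound such as $o_p(1)\|u\|_0$ is always uniform over the stated set of vectors. We work on events with probability tending to one without further comment.

For any two sequences, summation by parts gives
\begin{equation}\label{sbp}
\sum\Delta x_t\,\tilde y_{t-1}=x_T\tilde y_T-x_0\tilde y_0-\sum x_t\Delta y_t.
\end{equation}
Now let $x_t=\langle a,Y_t\rangle$ and $y_t=\langle v,Y_t\rangle$. Then $m_{01}(a,v)=\sum\Delta x_t\tilde y_{t-1}-\lambda\langle a,v\rangle$, and expanding $\Delta(\tilde x_t\tilde y_t)$ gives
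\begin{equation}\label{sym}
m_{01}(a,v)+m_{01}(v,a)=-m_{00}(a,v)+\tilde x_T\tilde y_T-\tilde x_0\tilde y_0-\frac{(x_T-x_0)(y_T-y_0)}T.
\end{equation}
In particular,
\begin{equation}\label{coer}
-2m_{01}(v,v)\ge\|v\|_0^2-\tilde y_T^2.
\end{equation}
We also have $\sum(\Delta y_t)^2\le\|v\|_0^2+(y_T-y_0)^2/T$.

Let $Jx\in\mathcal K$ be the stack of the constant sequence $x$. The stack of $X^\circ$ at time $t$ is $JC\mathcal E_t+U_t$, where $U_t$ is a centered, square integrable linear process in current and past innovations. Hence
\begin{equation}\label{Y}
Y_t=JX_*+JC\mathcal E_t+U_t+\sigma_t,\qquad\sum_{t\ge0}\|\sigma_t\|<\infty\ \text{ a.s.}
\end{equation}
The term $\sigma_t$ collects the transients and the missing lags, whose weights decay at least geometrically. All stationary processes below are functions of $(\varepsilon_t)$, and so are jointly ergodic. Let $\mathcal B=(J\mathcal A)^\perp$, the cointegrating space of $Y_t$.

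\begin{lem}\label{L1}
Under Assumptions \ref{a1} and \ref{a2}, the following hold for $u\in\mathcal B$ and $y_t=\langle u,Y_t\rangle$.
\begin{itemize}
\item[(1)] $\tilde y_T=o_p(1)\|u\|_0$, $\ \tilde y_0=O_p(1)\|u\|_0$ and $\sum(\Delta y_t)^2=O_p(1)\|u\|_0^2$.
\item[(2)] $\|u\|_1=o_p(\sqrt{T/\lambda})\|u\|_0$.
\item[(3)] $\|\sum\varepsilon_t\tilde y_{t-1}\|=o_p(\sqrt T)\|u\|_0$.
\item[(4)] $-m_{01}(u,u)\ge\|u\|_0^2/3$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Z_t=\mathrm P_{\mathcal B}U_t$, so that $\tilde y_t=\langle u,\tilde Z_t+\tilde\sigma_t\rangle$. Let $\Gamma$ be the covariance operator of $\Delta Z_t$. Let $K_n$ project on its $n$ leading eigenvectors with positive eigenvalues, or on all of them if there are fewer. If $u\in\ker\Gamma$ then $\langle u,Z_t\rangle$ is constant in time, hence zero by ergodicity. Thus $E\|(\mathrm I-K_n)Z_0\|^2\to0$.

By the ergodic theorem, $T^{-1}\sum\mathrm P_{\mathcal B}R_{0t}\otimes\mathrm P_{\mathcal B}R_{0t}\to_p\Gamma$ in norm. Therefore
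\[
\langle u,\Gamma u\rangle\le T^{-1}\|u\|_0^2+o_p(1)\|u\|^2=o_p(\lambda^{-1})\|u\|_0^2,
\]
and $\|K_nu\|=o_p(\lambda^{-1/2})\|u\|_0$ for each fixed $n$.

Let $F$ be any of the three random operators on $\mathcal B$ that take $u$ to
\[
\langle u,Z_T\rangle,\qquad T^{-1/2}(\langle u,Z_{t-1}\rangle)_{t\le T}\in\mathbb R^T,\qquad T^{-1/2}\sum\varepsilon_t\langle u,Z_{t-1}\rangle.
\]
For each orthogonal projection $K$ we have $E\|FK\|_{\mathrm{HS}}^2\le(1+E\|\varepsilon_0\|^2)E\|KZ_0\|^2$. For the third operator this uses the independence of $\varepsilon_t$ from the past. Now
\[
\|Fu\|\le\|F\|\,\|K_nu\|+\|F(\mathrm I-K_n)\|\,\lambda^{-1/2}\|u\|_0.
\]
Letting $T\to\infty$ and then $n\to\infty$ gives $\|Fu\|=o_p(\lambda^{-1/2})\|u\|_0$.

Replacing $Z_t$ by $\tilde Z_t+\tilde\sigma_t$ changes each $F$ by $o_p(1)$ in norm. This is because the sample means of $Z_t$ and $\sigma_t$ tend to zero, $\sigma_t$ is summable, $\max_{t\le T}\|\varepsilon_t\|=o_p(\sqrt T)$ and $\mathcal E_T=O_p(\sqrt T)$. We obtain (2), (3) and the first bound in (1). The second bound in (1) follows from $\|u\|=O_p(1)\|u\|_0$, and the third follows from the first two. Claim (4) follows from \eqref{coer}.
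\end{proof}

The next lemma produces linear functions of the stack that behave like the innovations to the trends and to the cointegrating relations. Let $\Gamma_\nu$ be the covariance operator of $\mathrm P\nu_t$.

\begin{lem}\label{L2}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, $s<\infty$ and $\sum_kk\|N_k\|<\infty$. There are nonrandom operators $A:\mathbb R^s\to\mathcal K$ and $H:\mathcal A^\perp\to\mathcal B$, depending on $T$, with $B^*J^*A=\mathrm I$ and $\lambda(\|A\|^2+\|H\|^2)=o_p(T)$. The sequences $f_t=A^*Y_t$ and $d_t=\mathrm PX_{t-1}-\Delta H^*Y_t$ satisfy the following.
\begin{itemize}
\item[(1)] $\|\sum(\Delta f_t,d_t)\langle u,\tilde Y_{t-1}\rangle\|=o_p(\sqrt T)\|u\|_0$ for $u\in\mathcal B$.
\item[(2)] $\sum(\Delta f_t,d_t)\otimes\tilde f_{t-1}=\sum(\eta_t,\kappa_t)\otimes\tilde S_{t-1}+o_p(T)$.
\item[(3)] $A^*M_{11}A=\sum\tilde S_{t-1}\tilde S_{t-1}'+o_p(T^2)$, and $\tilde f_0$ and $\tilde f_T$ are $O_p(\sqrt T)$.
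\item[(4)] $T^{-1}A^*M_{00}A\to_p\mathrm I$, $\ T^{-1}H^*M_{00}A\to_p-\Xi$ and $T^{-1}H^*M_{00}H\to_p\Gamma_\nu+\Omega+\Xi\Xi^*$.
\end{itemize}
The claims that involve only $A$ and $f_t$ do not require $\sum_kk\|N_k\|<\infty$.
\end{lem}

\begin{proof}
We work with pairs in $\mathbb R^s\times\mathcal A^\perp$, and mark their components by superscripts. For the last sentence of the lemma, omit all second components.

Let $\psi_t=\sum_{k\ge0}(\sum_{j\ge k}N_j)\varepsilon_{t-k}$, so that $\nu_{t-1}=N\varepsilon_t-\Delta\psi_t$. With $\gamma_t=(\eta_t,\kappa_t)$ and $\zeta_t=(B^+\nu_t,-\mathrm P\psi_t)$ we have
\[
(B^+\Delta X_t^\circ,\ \mathrm P\nu_{t-1})=\gamma_t+\Delta\zeta_t.
\]
Let $\mathcal L_t$ be the mean square closure of $\{\langle u,U_t\rangle:u\in\mathcal B\}$. Obtain $\hat\zeta_t$ by projecting each coordinate of $\zeta_t$ on $\mathcal L_t$. Put $\rho_t=\zeta_t-\hat\zeta_t$ and $\omega_t=\gamma_t+\Delta\rho_t$.

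\emph{Step 1: $\omega_t$ has the same covariance as $\gamma_t$, and is uncorrelated with $\rho_t$ and $\mathrm P\nu_{t-1}$.} This is immediate if $\rho_t=0$, which we verify in cases (a) and (b).

In case (a), let $F$ be the companion operator on $\mathcal H^p$. The blocks of $(\mathrm I-zF)^{-1}$ are affine in $\Phi(z)^{-1}$, with polynomial coefficients. By \eqref{pole}, $F^k=\Pi+R^k(\mathrm I-\Pi)$, where $\Pi$ is the Riesz projection at one and $R=F(\mathrm I-\Pi)$ has spectral radius below one. Comparing impulse responses gives $\Pi\iota=JC$ and $U_t=\sum_kR^k(\mathrm I-\Pi)\iota\varepsilon_{t-k}$. For any $v\in\mathcal K$, then, $\langle v,U_t\rangle=\langle(\mathrm I-\Pi)^*v,U_t\rangle$ and $(\mathrm I-\Pi)^*v\in\mathcal B$. As $\nu_t=\iota^*U_t$ and $\psi_t=\iota^*(\mathrm I-R)^{-1}U_t$, we get $\rho_t=0$.

For the geometric stack, the map $(u_0,u_1,\dots)\mapsto\theta^{-1}(0,u_0,u_1,\dots)$ preserves $\mathcal B$, and shows that $\mathcal L_{t-1}\subseteq\mathcal L_t$. The choices $u=(x,-x/\theta,0,\dots)$ and $u=\iota\mathrm Px$ show that $\mathcal L_t$ contains the coordinates of $\Delta X_t^\circ$ and $\mathrm P\nu_t$. In case (b) it therefore contains those of all $\varepsilon_j$ with $j\le t$, and $\rho_t=0$.

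In case (c), the coordinates of $\omega_t=(B^+\Delta X_t^\circ,\mathrm P\nu_{t-1})-\Delta\hat\zeta_t$ lie in $\mathcal L_t$. They are orthogonal to $\mathcal L_{t-1}$, because those of $\gamma_t$, $\rho_t$ and $\rho_{t-1}$ are. Thus $\omega_t$ is white noise, uncorrelated with $\rho_t$ and $\mathrm P\nu_{t-1}$. Since $\sum\omega_t-\sum\gamma_t$ is bounded in mean square, the two covariances agree.

\emph{Step 2: construction.} By the definition of $\mathcal L_t$, there are finite rank operators $D=(D_1,D_2):\mathbb R^s\times\mathcal A^\perp\to\mathcal B$, depending on $T$, with $E\|\hat\zeta_0-D^*U_0\|^2\to0$. Since $\lambda/T\to_p0$, we may let their norms grow so slowly that $\lambda\|D\|^2/T\to_p0$. Put $A=\iota(B^+)^*-D_1$ and $H=D_2$. Then $B^*J^*A=\mathrm I$, because $J^*\iota=\mathrm I$ and $\mathcal B=\ker B^*J^*$. Up to terms that are constant in $t$,
\begin{equation}\label{fd}
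f_t=S_t+\rho_t^1+r_t^1,\qquad d_t=\omega_t^2+\Delta r_t^2,
\end{equation}
where $r_t=\hat\zeta_t-D^*U_t-D^*\sigma_t+(B^+\tau_t,-\mathrm P\sum_{j\ge t}\tau_j)$. By Markov's inequality and the summability of the transients,
\[
\sum_{t=0}^T\|r_t\|^2=o_p(T).
\]
Claim (3) follows from \eqref{fd}. Next, $\Delta f_t$ and $\Delta H^*Y_t$ differ from $\omega_t^1$ and $\mathrm P\nu_{t-1}-\omega_t^2$ by sequences whose sums of squares are $o_p(T)$. Claim (4) therefore follows from Step 1 and the ergodic theorem.

\emph{Step 3: claim (2).} Constants drop out against centered sequences, so we may write $(\Delta f_t,d_t)=\gamma_t+\Delta(\rho_t+r_t)$. As $\gamma_t$ is independent of $\rho_{t-1}$, the ergodic theorem and the Cauchy-Schwarz inequality give $\sum\gamma_t\otimes(\tilde f_{t-1}-\tilde S_{t-1})=o_p(T)$. By \eqref{sbp},
\[
\sum\Delta(\rho_t+r_t)\otimes\tilde f_{t-1}=-\sum(\rho_t+r_t)\otimes(\omega_t^1+\Delta r_t^1)+o_p(T).
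\]
This is $o_p(T)$ because $\rho_t$ and $\omega_t$ are uncorrelated.

\emph{Step 4: claim (1).} Let $y_t=\langle u,Y_t\rangle$. Lemma \ref{L1}(3) handles $\sum\gamma_t\tilde y_{t-1}$. By \eqref{sbp} and Lemma \ref{L1}(1),
\[
\sum\Delta(\rho_t+r_t)\tilde y_{t-1}=-\sum\rho_t\langle u,\Delta Z_t\rangle+o_p(\sqrt T)\|u\|_0.
\]
Here the transient part of $\Delta y_t$ is negligible because $\max_{t\le T}\|\rho_t\|=o_p(\sqrt T)$. This completes cases (a) and (b).

In case (c), fix $\delta>0$. Choose a finite moving average $\rho_t'$ of the innovations, with bounded operator coefficients, such that $E\|\rho_t-\rho_t'\|^2\le\delta^2$. Since $\sum\langle u,\Delta Z_t\rangle^2=O_p(1)\|u\|_0^2$, the difference $\rho_t-\rho_t'$ contributes at most $(\delta+o_p(1))O_p(\sqrt T)\|u\|_0$.

The coefficients of $\rho_t'$ and $\Delta Z_t$ are norm summable, and for all $j$ and $k$,
\[
E\Big\|\sum_t(\varepsilon_{t-j}\otimes\varepsilon_{t-k}-1_{\{j=k\}}\Sigma)\Big\|_{\mathrm{HS}}^2\le TE\|\varepsilon_0\|^4.
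\]
So $\sum\rho_t'\otimes\Delta Z_t$ and $\sum\Delta Z_t\otimes\Delta Z_t$ lie within $O_p(\sqrt T)$ of their means. As $\sqrt T/\lambda=O_p(1)$, the second fact gives $T\langle u,\Gamma u\rangle=O_p(1)\|u\|_0^2$. Finally $\langle u,\Delta Z_t\rangle\in\mathcal L_t$ is uncorrelated with $\rho_t$, so
\[
\Big\|\sum\rho_t'\langle u,\Delta Z_t\rangle\Big\|\le T\delta\langle u,\Gamma u\rangle^{1/2}+O_p(\sqrt T)\|u\|\le(\delta+o_p(1))O_p(\sqrt T)\|u\|_0.
\]
The $O_p$ factors multiplying $\delta$ do not depend on $\delta$. Let $\delta\to0$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{test}]
By Lemma \ref{L1}(4) and the Lax-Milgram lemma, every functional on $\mathcal B$ of $\|\cdot\|_0$-norm $c$ equals $m_{01}(u,\cdot)$ for a unique $u\in\mathcal B$, and $\|u\|_0\le3c$. The same holds for $m_{01}(\cdot,u)$.

For $u\in\mathcal B$, Lemma \ref{L2}(1) gives $|A^*M_{01}u|=o_p(\sqrt T)\|u\|_0$. Identity \eqref{sym}, with Lemmas \ref{L1}(1) and \ref{L2}(3)--(4), then gives $|A^*M_{10}u|=O_p(\sqrt T)\|u\|_0$. Hence there are operators $\hat A,\hat V:\mathbb R^s\to\mathcal K$, each differing from $A$ by an operator into $\mathcal B$, such that
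\begin{equation}\label{orth}
m_{01}(\hat Ag,u)=m_{01}(u,\hat Vh)=0\qquad(g,h\in\mathbb R^s,\ u\in\mathcal B),
\end{equation}
with $\|\hat A-A\|_0=o_p(\sqrt T)$ and $\|\hat V-A\|_0=O_p(\sqrt T)$. By Lemma \ref{L1}(2), $\|\hat V-A\|_1=o_p(T)$. Since $B^*J^*A=\mathrm I$, the ranges of $\hat A$ and $\hat V$ are each complementary to $\mathcal B$. Lemma \ref{L2} now yields
\begin{equation}\label{G}
\begin{aligned}
G_{00}&:=\hat A^*M_{00}\hat A=T\mathrm I+o_p(T),\\
G_{01}&:=\hat A^*M_{01}\hat V=\hat A^*M_{01}A=\textstyle\sum\eta_t\tilde S_{t-1}'+o_p(T),\\
G_{11}&:=\hat V^*M_{11}\hat V=\textstyle\sum\tilde S_{t-1}\tilde S_{t-1}'+o_p(T^2).
\end{aligned}
\end{equation}
Put $G=G_{01}'G_{00}^{-1}G_{01}$, which is $O_p(T)$. Let $\bar\mu_1\le\dots\le\bar\mu_s$ be the eigenvalues of $G_{11}^{-1}G$. By \eqref{G} and \eqref{fclt}, $T(\bar\mu_i-\mu_i^*)\to_p0$.

Write any $v\in\mathcal K$ as $\hat Vh+u$ with $u\in\mathcal B$. Testing $m_{01}(\cdot,v)$ against $u$ and against $\ran\hat A$ gives
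\begin{equation}\label{key}
\|u\|_0\le3\|v\|_*,\qquad \|u\|_1=o_p(\sqrt{T/\lambda})\|v\|_*,\qquad\|v\|_*^2\ge h'Gh,
\end{equation}
where the middle bound uses Lemma \ref{L1}(2). Taking $h=0$ shows that $(T/\lambda)\|v\|_*^2/\|v\|_1^2\to_p\infty$ uniformly on $\mathcal B$. This space has codimension $s$, so the min-max principle gives the same divergence for all but at most $s$ of the $\mu_i$.

Next, given $h$, put $a=\hat AG_{00}^{-1}G_{01}h$. Choose $u\in\mathcal B$ with $m_{01}(\cdot,u)=m_{00}(\cdot,a)$ on $\mathcal B$. Then $v=\hat Vh+u$ satisfies $M_{01}v=M_{00}a$, as we see from \eqref{orth} by testing against $\mathcal B$ and $\ran\hat A$. Hence $\|v\|_*^2=h'Gh$. By \eqref{key}, $\|u\|_1=o_p(T)|h|$, so $\|v\|_1^2=(1+o_p(1))h'G_{11}h$. These vectors $v$ form an $s$-dimensional space. The min-max principle gives $\mu_i\le(1+o_p(1))\bar\mu_i=O_p(T^{-1})$ for $i\le s$.

Conversely, let $v$ lie in $\mathcal V_s=\operatorname{span}\{v_1,\dots,v_s\}$. Then $\|v\|_*=O_p(T^{-1/2})\|v\|_1$, so $\|u\|_1=o_p(1)\|v\|_1$ by \eqref{key}. Thus $v\mapsto h$ is a bijection from $\mathcal V_s$ to $\mathbb R^s$, and $\|v\|_1^2=(1+o_p(1))h'G_{11}h$. The last inequality in \eqref{key} gives $\mu_i\ge(1+o_p(1))\bar\mu_i$. This proves the claims on the eigenvalues, and those on $Q$ follow from \eqref{fclt}.
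\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Let $V:\mathbb R^s\to\mathcal V_s$ invert the bijection just found. Then $\|Vh\|_*=O_p(\sqrt T)|h|$. The operator $V-A$ maps into $\mathcal B$, and by \eqref{key},
\begin{equation}\label{V}
\|V-A\|_0=O_p(\sqrt T),\qquad\|V-A\|_1=o_p(T).
\end{equation}

Let $a=\hat Ag+u$, with $u\in\mathcal B$, lie in the span of $a_1,\dots,a_s$. Then
\[
\|u\|_0^2/3\le|m_{01}(u,u)|=|m_{01}(a,u)|\le\sqrt{\mu_s}\,\|a\|_0\|u\|_1=o_p(1)\|a\|_0\|u\|_0.
\]
This span and $\ran\hat A$ both have dimension $s$. The $m_{00}$-orthogonal projections on them therefore differ by $o_p(1)$. Write $\mathsf P_0$ for the projection on $\ran\hat A$.

The vector $a=M_{00}^{-1}M_{01}Vh$ lies in the span of $a_1,\dots,a_s$. It has $\|a\|_0=O_p(\sqrt T)|h|$ and $\mathsf P_0a=\hat AG_{00}^{-1}G_{01}h$. By Lemma \ref{L2}(4) and \eqref{G},
\begin{equation}\label{HV}
H^*M_{01}V=H^*M_{00}\hat AG_{00}^{-1}G_{01}+o_p(T)=-\Xi\sum\eta_t\tilde S_{t-1}'+o_p(T).
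\end{equation}
For every $v\in\mathcal K$, the definitions give
\begin{equation}\label{id}
(\mathrm P\iota^*M_{11}-H^*M_{01})v=\sum d_t\langle v,\tilde Y_{t-1}\rangle+\lambda(\mathrm P\iota^*+H^*)v,
\end{equation}
and the last term is $o_p(\sqrt T)\|v\|_0$. Apply \eqref{id} to $A$ using Lemma \ref{L2}(2), and to $V-A$ using Lemma \ref{L2}(1) and \eqref{V}. Adding \eqref{HV}, we obtain
\begin{equation}\label{num}
\mathrm P\iota^*M_{11}V=\sum\xi_t\otimes\tilde S_{t-1}+o_p(T).
\end{equation}

The operator $\iota(B^+)^*-A$ maps into $\mathcal B$ and is $O_p(\sqrt T)$ in $\|\cdot\|_0$, hence $o_p(T)$ in $\|\cdot\|_1$. So $B^+\iota^*M_{11}V$ and $V^*M_{11}V$ both equal $\sum\tilde S_{t-1}\tilde S_{t-1}'+o_p(T^2)$. Now $\hat B=\iota^*M_{11}V(B^+\iota^*M_{11}V)^{-1}$ and $\hat B-B=\mathrm P\hat B$. Claim (1) follows from \eqref{num} and \eqref{fclt}.

For claim (2), let $\mathsf P_1$ be the $m_{11}$-orthogonal projection on $\mathcal V_s$. The matrix $\sum_{i\le s}c_ic_i'$ has entries
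\[
m_{11}(\mathsf P_1\iota b_j,\mathsf P_1\iota b_k)=\langle b_j,\iota^*M_{11}V(V^*M_{11}V)^{-1}V^*M_{11}\iota b_k\rangle.
\]
Suppose that all $b_j\in\mathcal A^\perp$. By \eqref{num} and the independence of $W$ and $W_\xi$, this matrix converges to a Wishart matrix with $s$ degrees of freedom and scale $(\langle b_j,\Omega b_k\rangle)$. It remains to show that $\hat\Omega$ converges to that scale. By polarization we may take $q=1$ and $b_1=b$.

Put $w=\sum_{i>s}\mu_i^{-1/2}c_ia_i$. Then
\[
M_{10}w=M_{11}(\mathrm I-\mathsf P_1)\iota b,\qquad T\hat\Omega=\|w\|_0^2-\|(\mathrm I-\mathsf P_1)\iota b\|_1^2.
\]
Since $\|\mathsf P_1\iota b\|_1=O_p(1)$, the last squared norm is $T\langle b,\Gamma_\nu b\rangle+o_p(T)$. Write $w-Hb=\hat Ag+u$ with $u\in\mathcal B$. By \eqref{orth}, \eqref{id} and Lemmas \ref{L1}(2) and \ref{L2}(1),
\[
m_{01}(u,u)=m_{11}(\iota b,u)-m_{01}(Hb,u)-m_{11}(\mathsf P_1\iota b,u)=o_p(\sqrt T)\|u\|_0.
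\]
Hence $\|u\|_0=o_p(\sqrt T)$. As $w$ is $m_{00}$-orthogonal to $a_1,\dots,a_s$, we also have $\|\mathsf P_0w\|_0=o_p(1)\|w\|_0$. Lemma \ref{L2}(4) then gives
\[
T^{-1}\|w\|_0^2=(1+o_p(1))\,T^{-1}\|(\mathrm I-\mathsf P_0)(Hb+u)\|_0^2\to_p\langle b,(\Gamma_\nu+\Omega)b\rangle.
\]
Thus $\hat\Omega\to_p\langle b,\Omega b\rangle$, as required.

If instead $b_j\notin\mathcal A^\perp$, then $\iota b_j=VB^*b_j+u$ with $B^*b_j\ne0$, $u\in\mathcal B$ and $\|u\|_0=O_p(\sqrt T)$. So $\|u\|_1=o_p(T)$, and $T^2/\|\mathsf P_1\iota b_j\|_1^2=O_p(1)$. Also $\hat\Omega_{jj}\le\|u\|_1^2/(T\inf_{i>s}\mu_i)=o_p(T^2)$. Hence $\mathcal T\ge\|\mathsf P_1\iota b_j\|_1^2/\hat\Omega_{jj}\to_p\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eff}]
Put $\Pi_0=\Phi(1)$ and $\Pi_1=\Phi'(1)$. Multiplying \eqref{pole} by $\Phi(z)$ on either side and expanding at one gives
\[
C\Pi_0=\Pi_0C=0,\qquad N\Pi_0-C\Pi_1=\Pi_0N-\Pi_1C=\mathrm I.
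\]
As $\Sigma$ is injective, $\mathcal A=\ran C=\ker\Pi_0$. Let $\Lambda=\mathrm PN-\Xi B^+C$, so that $\xi_t=\Lambda\varepsilon_t$ and $C\Sigma\Lambda^*=0$. The identities above give
\[
\Lambda\Pi_0=\mathrm P,\qquad\Sigma\Lambda^*=\Pi_0\mathrm PN\Sigma\Lambda^*=\Pi_0\Omega.
\]
In particular, $\Omega$ is injective on $\mathcal A^\perp$.

The pencil of \eqref{local} takes the value $\Pi_0(\mathrm I-T^{-1}\Theta B^+)$ at one, and this operator has kernel $\ran B_\Theta$. The companion operator is an $O(T^{-1})$ perturbation of the original one. It thus has exactly $s$ eigenvalues near one, counting multiplicity, and the rest of its spectrum lies inside the unit circle. The intercept only shifts the level by $T^{-1/2}\vartheta$. This justifies the description following \eqref{local}.

Put $x_t=T^{-1}\Theta B^+X_{t-1}+T^{-1/2}\vartheta\in\mathcal F_n$. The added term in \eqref{local} is $\Pi_0x_t=\Sigma\Lambda^*\Omega^{-1}x_t$. Regard $\eta_t$ and $\xi_t$ as computed from the residuals $\Phi(L)X_t$. By the Cameron-Martin formula, the log likelihood ratio is exactly
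\[
\sum\langle\Omega^{-1}x_t,\xi_t\rangle-\tfrac12\sum\langle\Omega^{-1}x_t,x_t\rangle.
\]
Under the unperturbed law, $B^+X_{t-1}-S_{t-1}$ is predictable and bounded in mean square. The log likelihood ratio therefore converges to
\[
\int\langle\Omega^{-1}(\Theta W+\vartheta),\mathrm dW_\xi\rangle-\tfrac12\int\langle\Omega^{-1}(\Theta W+\vartheta),\Theta W+\vartheta\rangle.
\]
This is a mixed normal limit, and the $\Theta$ component of its maximizer is $\mathrm P_{\mathcal F_n}\mathbb L$. Apply the minimax theorem to $T\mathrm P_{\mathcal F_n}(\bar B-B)$. Projection does not increase the loss, so we obtain the lower bound $E\ell(\|\mathrm P_{\mathcal F_n}\mathbb L\|_{\mathrm{HS}})$. Now let $n\to\infty$.

For attainment, take any bounded sequence of parameters. By contiguity, the expansion in \eqref{exp} remains valid, and so does
\[
T^{-1}\sum x_t\otimes\tilde S_{t-1}=\Theta\,T^{-2}\sum\tilde S_{t-1}\tilde S_{t-1}'+o_p(1).
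\]
Since $C\Pi_0=0$ and $\Lambda\Pi_0=\mathrm P$, the sequence $(\eta_t,\xi_t-x_t)$ has under \eqref{local} the law that $(\eta_t,\xi_t)$ has in the unperturbed model. Hence $T(\hat B-B)-\Theta\to_d\mathbb L$ along every such sequence. This gives the uniform convergence claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf}]
Let $\mathcal V=\operatorname{span}\{v_i:\mu_i\le\lambda/T\}$, so that $\hat{\mathcal A}=\iota^*M_{11}\mathcal V$. Write $y_t=\langle v,Y_t\rangle$.

\emph{Step 1: vectors in $\mathcal V$.} Let $k=\lceil\sqrt T\rceil$. By \eqref{Y}, $Y_T$ is within $O_p(\sqrt k)$ of the average of the preceding $k$ values. So for all $v$,
\[
\tilde y_T^2\le2k^{-1}\|v\|_1^2+O_p(k)\|v\|^2=o_p(\lambda/T)\|v\|_1^2+o_p(1)\|v\|_0^2.
\]
For $v\in\mathcal V$ we have $|m_{01}(v,v)|\le\sqrt{\lambda/T}\,\|v\|_0\|v\|_1$. Inserting both bounds in \eqref{coer} gives $\|v\|_0=O_p(\sqrt{\lambda/T})\|v\|_1$, and hence $\|v\|=O_p(T^{-1/2})\|v\|_1$. Since $\|v\|_1^2\le\|v\|\,\|M_{11}v\|$, and $\tilde Y_0$ and $\tilde Y_T$ are $O_p(\sqrt T)$, it follows that on $\mathcal V$,
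\begin{equation}\label{low}
\begin{gathered}
\sqrt T\,\|v\|_1=O_p(1)\|M_{11}v\|,\qquad|\tilde y_0|+|\tilde y_T|=O_p(1)\|v\|_1,\\
\textstyle\sum(\Delta y_t)^2=o_p(1)\|v\|_1^2.
\end{gathered}
\end{equation}

\emph{Step 2: $\hat{\mathcal A}$ is close to $\mathcal A$.} For $v\in\mathcal V$, \eqref{Y} gives $M_{11}v=Jx+e$, where
\[
x=\sum C\mathcal E_{t-1}\tilde y_{t-1}\in\mathcal A,\qquad e=\sum(U_{t-1}+\sigma_{t-1})\tilde y_{t-1}+\lambda v.
\]
The terms involving $\sigma$ and $\lambda$ are $o_p(\sqrt T)\|v\|_1$. For fixed $n$, write $U_{t-1}=\bar U_t+\Delta\phi_t$, where $\bar U_t=n^{-1}\sum_{j=0}^{n-1}U_{t-1+j}$ and $\phi_t$ is stationary and square integrable. By \eqref{sbp} and \eqref{low}, $\Delta\phi_t$ contributes $o_p(\sqrt T)\|v\|_1$. The term $\bar U_t$ contributes at most $(E\|\bar U_0\|^2+o_p(1))^{1/2}\sqrt T\|v\|_1$, and $E\|\bar U_0\|^2\to0$ as $n\to\infty$ by the mean ergodic theorem.

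Thus $\|e\|=o_p(\sqrt T)\|v\|_1=o_p(1)\|M_{11}v\|$, and so $\|e\|=o_p(1)\|x\|$. As $\iota^*M_{11}v=x+\iota^*e$, we conclude that $\dim\hat{\mathcal A}=\hat s$ and $\|\mathrm P\mathrm P_{\hat{\mathcal A}}\|\to_p0$.

\emph{Step 3: $\hat{\mathcal A}$ fills $\mathcal A$.} A second moment calculation gives $\sum\varepsilon_t\otimes\tilde{\mathcal E}_{t-1}=O_p(T)$. Together with \eqref{Y}, \eqref{sbp} and the Cauchy-Schwarz inequality, this gives $\|M_{01}\|=O_p(T)$. Let $v^\perp$ denote the part of $v$ that is $m_{11}$-orthogonal to $\mathcal V$. For all $v\in\mathcal K$,
\[
\|v^\perp\|_1^2\le\frac T\lambda\|v\|_*^2\le\frac{T\|M_{01}\|^2}{2\lambda^2}\|v\|^2=o_p(T^2)\|v\|^2.
\]
For $c\in\mathbb R^T$, put $z=\sum c_t\tilde Y_{t-1}$ and $w=M_{11}^{-1}z$. Then $\|w\|_1^2=\langle z,w\rangle\le|c|\,\|w\|_1$, so $\|w\|_1\le|c|$. For every $v$ we have $\langle v,M_{11}w^\perp\rangle=m_{11}(v^\perp,w)=o_p(T)|c|\,\|v\|$. Therefore
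\[
\dist(\iota^*z,\hat{\mathcal A})\le\|M_{11}w^\perp\|=o_p(T)|c|.
\]

Take step functions $\varphi_1,\dots,\varphi_n$ supported on disjoint subintervals of $[0,1]$, each with integral zero and with a primitive of unit $L^2$ norm vanishing at $0$. The choice $c_t=T^{-3/2}\varphi_j(t/T)$ has $|c|=O(T^{-1})$. So the $n$ vectors $T^{-3/2}\sum\varphi_j(t/T)\tilde X_{t-1}$ lie within $o_p(1)$ of $\hat{\mathcal A}$. By Donsker's theorem in $\mathcal H$, they converge jointly to independent $N(0,C\Sigma C^*)$ vectors, and this law has support $\mathcal A$. Given $x\in\mathcal A$ and $\delta>0$, the probability that one of these limits lies within $\delta$ of $x$ tends to one as $n\to\infty$. Hence $\dist(x,\hat{\mathcal A})\to_p0$.

Steps 2 and 3 give $\mathrm P_{\hat{\mathcal A}}x\to_p\mathrm P_{\mathcal A}x$ for $x\in\mathcal A^\perp$ and $x\in\mathcal A$ respectively. By Step 2, $\mathrm P_{\mathcal A}$ is injective on $\hat{\mathcal A}$, so $\hat s\le s$. By Step 3, for each integer $n\le s$ we have $\hat s\ge n$ with probability tending to one.
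\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Beare, B.\ K., Seo, J.\ and Seo, W.-K. (2017). Cointegrated linear processes in Hilbert space. \emph{Journal of Time Series Analysis}, \textbf{38}, 1010--1027.
\item Beare, B.\ K.\ and Seo, W.-K. (2020). Representation of I(1) and I(2) autoregressive Hilbertian processes. \emph{Econometric Theory}, \textbf{36}, 773--802.
\item Bykhovskaya, A.\ and Gorin, V. (2022). Cointegration in large VARs. \emph{Annals of Statistics}, \textbf{50}, 1593--1617.
\item Chang, Y., Hu, B.\ and Park, J.\ Y. (2016). On the error correction model for functional time series with unit roots. Mimeo, Indiana University.
\item Chang, Y., Kim, C.\ S.\ and Park, J.\ Y. (2016). Nonstationarity in time series of state densities. \emph{Journal of Econometrics}, \textbf{192}, 152--167.
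\item Franchi, M.\ and Paruolo, P. (2020). Cointegration in functional autoregressive processes. \emph{Econometric Theory}, \textbf{36}, 803--839.
\item Howlett, P., Beare, B.\ K., Franchi, M., Boland, J.\ and Avrachenkov, K. (2025). The Granger-Johansen representation theorem for integrated time series on Banach space. \emph{Journal of Time Series Analysis}, \textbf{46}, 432--457.
\item Hu, B.\ and Park, J.\ Y. (2016). Econometric analysis of functional dynamics in the presence of persistence. Mimeo, Indiana University.
\item Jeganathan, P. (1982). On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a A}, \textbf{44}, 173--212.
\item Johansen, S. (1988). Statistical analysis of cointegration vectors. \emph{Journal of Economic Dynamics and Control}, \textbf{12}, 231--254.
\item Johansen, S. (1991). Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models. \emph{Econometrica}, \textbf{59}, 1551--1580.
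\item Kurtz, T.\ G.\ and Protter, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Annals of Probability}, \textbf{19}, 1035--1070.
\item Le Cam, L.\ and Yang, G.\ L. (2000). \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer, New York.
\item Leurgans, S.\ E., Moyeed, R.\ A.\ and Silverman, B.\ W. (1993). Canonical correlation analysis when the data are curves. \emph{Journal of the Royal Statistical Society B}, \textbf{55}, 725--740.
\item Nielsen, M.\ \O., Seo, W.-K.\ and Seong, D. (2023a). Inference on the dimension of the nonstationary subspace in functional time series. \emph{Econometric Theory}, \textbf{39}, 443--480.
\item Nielsen, M.\ \O., Seo, W.-K.\ and Seong, D. (2023b). Inference on common trends in functional time series. arXiv:2312.00590.
\item Onatski, A.\ and Wang, C. (2018). Alternative asymptotics for cointegration tests in large VARs. \emph{Econometrica}, \textbf{86}, 1465--1478.
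\item Phillips, P.\ C.\ B. (1991). Optimal inference in cointegrated systems. \emph{Econometrica}, \textbf{59}, 283--306.
\item Phillips, P.\ C.\ B.\ and Solo, V. (1992). Asymptotics for linear processes. \emph{Annals of Statistics}, \textbf{20}, 971--1001.
\item Saikkonen, P.\ and Luukkonen, R. (1997). Testing cointegration in infinite order vector autoregressive processes. \emph{Journal of Econometrics}, \textbf{81}, 93--126.
\item Seo, W.-K. (2023). Cointegration and representation of cointegrated autoregressive processes in Banach spaces. \emph{Econometric Theory}, \textbf{39}, 737--788.
\item Seo, W.-K. (2024). Functional principal component analysis for cointegrated functional time series. \emph{Journal of Time Series Analysis}, \textbf{45}, 320--330.
\item Tsitsiklis, J.\ N.\ and Van Roy, B. (1997). An analysis of temporal-difference learning with function approximation. \emph{IEEE Transactions on Automatic Control}, \textbf{42}, 674--690.
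\end{list}
\end{document}
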